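\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\renewcommand{\thehypothesis}{M\arabic{hypothesis}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\bP}{\mathbf P}
\newcommand{\B}{\mathscr B}
\newcommand{\D}{\mathscr D}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\varepsilon}
\newcommand{\e}{\mathrm e}
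\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Conditioned Markov walks: a short proof]{A short proof of the limit theorems for Markov walks conditioned to stay positive}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60G50, 60F05, 60J05. Secondary 60G40, 60G42}
\keywords{Markov walk, exit time, harmonic function, Wald's identity, Rayleigh law}

\begin{abstract}
Let $(X_n)_{n\geq0}$ be a Markov chain with a spectral gap, let
$S_n=f(X_1)+\dots+f(X_n)$ have zero drift, and let $\tau_y$ be the exit time of
$y+S_n$ from the positive half-line. Grama, Lauvergnat and Le Page constructed a
harmonic function for the killed walk and determined, with error bounds, the tail of
$\tau_y$ and the limit law of $y+S_n$ given $\tau_y>n$. We give a short
self-contained proof of these results under the same hypotheses. It rests on an
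approximate form of Wald's identity, whose real part bounds the exit time and whose
imaginary part gives the limit law. No approximation by Brownian motion is used.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X_n)_{n\geq0}$ be a Markov chain on a measurable space $\X$ and let
$f:\X\to\R$ be measurable. Put $S_0=0$ and $S_n=f(X_1)+\dots+f(X_n)$, and for
$y\in\R$ set
\[
\tau_y=\inf\{k\geq1:\ y+S_k\leq0\}.
\]
We write $\Prob_x$ and $\E_x$ when $X_0=x$. The problem is to describe, for a walk
without drift and for large $n$, the probability $\Prob_x(\tau_y>n)$ and the position
$y+S_n$ on the event $\{\tau_y>n\}$.

For i.i.d.\ increments the answer is classical, see Spitzer \cite{Sp}, Iglehart
\cite{Ig} and Bolthausen \cite{Bo}. Denisov and Wachtel \cite{DW15} developed a method
which avoids the Wiener--Hopf factorization: one waits until the walk is far from the
boundary and then couples it with a Brownian motion. It was adapted to products of
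random matrices by Grama, Le Page and Peign\'e \cite{GLP17}, and to general chains with
a spectral gap by Grama, Lauvergnat and Le Page \cite{GLL}, who rely on the strong
approximation theorem of \cite{GLP14}. A functional central limit theorem replaces the
coupling in Denisov, Sakhanenko and Wachtel \cite{DSW} for independent increments, and
in Denisov and Zhang \cite{DZ} for martingale chains in $\R^d$ with constant conditional
covariance; see also the notes \cite{DW26}. For i.i.d.\ increments, Denisov, Tarasov and
Wachtel \cite{DTW} obtained the optimal rate of convergence from a reflection argument.
These later results do not cover the setting of \cite{GLL}.

The main theorems of \cite{GLL} provide a function $V\geq0$, harmonic for the killed
walk, such that
\[
\Prob_x\left(y+S_n>t\sigma\sqrt n,\ \tau_y>n\right)
\sim\frac{2V(x,y)}{\sqrt{2\pi n}\,\sigma}\,\e^{-t^2/2},\qquad t\geq0,
\]
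whenever $V(x,y)>0$. They also give error bounds uniform in $(x,y)$, describe the set
where $V>0$, and show that $\tau_y$ has an exponential tail outside this set. We prove
all of these statements.

The idea is as follows. Take $\sigma=1$ and let $M_n$ be the martingale which
approximates $S_n$. If $M$ were a Brownian motion, every stopping time $T\leq n$ would
satisfy Wald's identity
\begin{equation}\label{ideal}
\E_x\,\e^{i\theta M_T-(n-T)\theta^2/2}=\e^{-n\theta^2/2}.
\end{equation}
For the Markov walk, \eqref{ideal} holds up to an error which is controlled by $\E_xT$
rather than by $n$. We take $T=\tau_y\wedge n$ and use this twice. At
$\theta=n^{-1/2}$, the real part bounds $\E_xT$ in terms of the overshoot below zero.
The overshoot is in turn bounded by a fractional moment of $\tau_y$. These two bounds
close on each other, and $V$ with all its properties follows. The imaginary part then
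says that the Fourier transform of $s\mapsto\Prob_x(y+S_n>\abs s,\ \tau_y>n)$ is close
to $2V(x,y)\e^{-n\theta^2/2}$, and it remains to invert. The strong approximation, the
auxiliary exit times and the recursions from $n$ to $n^{1-\ee}$ of \cite{GLL} are not
needed. Our only tools are optional stopping, Taylor's formula and Fourier inversion.

Several ingredients are borrowed. The martingale is that of Gordin \cite{Go}, as in
\cite{GLL}, and the correction of the exponential in Wald's identity \cite{Wa} is a
perturbed test function in the sense of \cite{PSV}. Novikov \cite{No} related the tail
of the quadratic characteristic of a martingale to the mean of its terminal value, by a
Tauberian argument. Taking the imaginary part is a Fourier counterpart of the reflection
in \cite{DTW}, where smoothing is also used. In Proposition \ref{prop-int}, the first
step is an analogue of Burkholder's weak type inequality \cite{Bu}, and the second is
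Lenglart's domination argument \cite{Le}.

Section \ref{sec-res} contains the statements. Wald's identity is proved in Section
\ref{sec-mart} and the bounds on the exit time and the overshoot in Section
\ref{sec-int}. Sections \ref{sec-ex} and \ref{sec-pos} deal with $V$, and Section
\ref{sec-asy} with the asymptotics. The appendix extracts from the spectral gap the
moment estimates that we use.

Throughout, $c$ and the constants implied by $O(\cdot)$ may change from line to line.
They depend only on the model and on the exponent $p$ fixed below, never on $x$, $y$,
$n$, $t$ or $\theta$. We write $y^+=\max(y,0)$, $u\wedge v=\min(u,v)$ and
$\E_x(\zeta;A)=\E_x(\zeta\one_A)$.

\section{Notations and results}\label{sec-res}

Let $\bP g(x)=\E_xg(X_1)$ and let $\B$ be a Banach space of measurable complex
functions on $\X$. The following hypotheses are those of \cite{GLL}.

\begin{hypothesis}[Banach space]\label{M1}
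The constant function $1$ is in $\B$. For each $x$, the evaluation
$\delta_x:g\mapsto g(x)$ is continuous on $\B$ and $\B\subseteq L^1(\bP(x,\cdot))$.
For some $t_*\in(0,1)$, we have $\e^{itf}\B\subseteq\B$ when $\abs t\leq t_*$.
\end{hypothesis}

\begin{hypothesis}[Spectral gap]\label{M2}
The operator $\bP$ is bounded on $\B$ and $\bP=\Pi+Q$, where $\Pi$ is a projector of
rank one, $\Pi Q=Q\Pi=0$, and $\norm{Q^n}\leq c\kappa^n$ for some $\kappa\in(0,1)$ and
all $n\geq1$.
\end{hypothesis}

Since $\bP1=1$, the projector has the form $\Pi g=\nu(g)1$ with $\nu\in\B'$.

\begin{hypothesis}[Perturbed transition operator]\label{M3}
The operators $\bP_tg=\bP(\e^{itf}g)$ act on $\B$ and $\norm{\bP_t^n}\leq c$ for all
$\abs t\leq t_*$ and $n\geq1$.
\end{hypothesis}

\begin{hypothesis}[Local integrability]\label{M4}
There are non-negative functions $N,N_1,N_2,\dots$ in $\B$ and numbers $\alpha>2$,
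$\beta>0$, $a>0$ such that, for all $x\in\X$ and $n,l\geq1$,
\begin{gather*}
\max\left\{\abs{f(x)}^{1+a},\ \norm{\delta_x}_{\B'},\
\left(\E_xN(X_n)^\alpha\right)^{1/\alpha}\right\}\leq c\,(1+N(x)),\\
N\one_{\{N>l\}}\leq N_l,\qquad\norm{N_l}_\B\leq c,\qquad\abs{\nu(N_l)}\leq c\,l^{-1-\beta}.
\end{gather*}
\end{hypothesis}

\begin{hypothesis}[Centring and non-degeneracy]\label{M5}
The drift $\mu=\lim_n\E_xf(X_n)$ is zero and the variance
$\sigma^2=\lim_nn^{-1}\Var_x(S_n)$ is positive.
\end{hypothesis}

We check in the appendix that these limits exist and do not depend on $x$. Set
\[
w=1+N,\qquad\text{and fix $p$ with}\quad 2<p<\min(\alpha,2+\beta,3).
\]
For $\gamma>0$, let $\D_\gamma$ be the set of $(x,y)\in\X\times\R$ such that, for some
$n\geq1$,
\[
\Prob_x\left(y+S_n>\gamma w(X_n),\ \tau_y>n\right)>0.
\]
The first theorem describes the harmonic function.

\begin{theorem}\label{thV}
Assume \ref{M1}--\ref{M5}.
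\begin{enumerate}
\item The limit $V(x,y)=\lim_n\E_x(y+S_n;\,\tau_y>n)$ exists and is finite for all
$(x,y)\in\X\times\R$.
\item It is harmonic: $V(x,y)=\E_x\left(V(X_1,y+S_1);\,\tau_y>1\right)$.
\item The function $V(x,\cdot)$ is non-negative and non-decreasing, and
\begin{equation}\label{Vbound}
\abs{V(x,y)-y^+}\leq c\left(w(x)+(y^+)^{2/p}\right).
\end{equation}
In particular $\abs{V(x,y)-y^+}\leq\delta y^++c_\delta w(x)$ for every $\delta>0$, and
$V(x,y)/y\to1$ as $y\to+\infty$.
\item There is $\gamma_0>0$ such that the set $\D_+(V)=\{V>0\}$ equals $\D_\gamma$ for
all $\gamma\geq\gamma_0$.
\end{enumerate}
\end{theorem}

The second one concerns the exit time.

\begin{theorem}\label{thtau}
Assume \ref{M1}--\ref{M5}.
\begin{enumerate}
\item For all $(x,y)$ and $n\geq1$, we have $\Prob_x(\tau_y>n)\leq c\,(y^++w(x))/\sqrt n$.
\item If $V(x,y)>0$, then
$\Prob_x(\tau_y>n)\sim2V(x,y)/(\sqrt{2\pi n}\,\sigma)$ as $n\to+\infty$.
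\item If $V(x,y)=0$, then $\Prob_x(\tau_y>n)\leq2\,\e^{-cn}w(x)$ for all $n\geq1$.
\end{enumerate}
\end{theorem}

The last one gives the limit law and the error bounds. Let $\Phi^+(t)=1-\e^{-t^2/2}$,
with $\Phi^+(+\infty)=1$.

\begin{theorem}\label{thR}
Assume \ref{M1}--\ref{M5} and set $\ee_0=\frac{p-2}{32p}$. For all $(x,y)\in\X\times\R$,
$n\geq1$ and $t\in[0,+\infty]$,
\begin{equation}\label{main}
\abs{\Prob_x\left(\frac{y+S_n}{\sigma\sqrt n}\leq t,\ \tau_y>n\right)
-\frac{2V(x,y)}{\sqrt{2\pi n}\,\sigma}\,\Phi^+(t)}
\leq c\,\frac{y^++w(x)^2}{n^{1/2+\ee_0}}+c\,\frac{(y^+)^2}{n}.
\end{equation}
In particular, if $V(x,y)>0$, then
$\Prob_x\left(y+S_n\leq t\sigma\sqrt n\mid\tau_y>n\right)\to\Phi^+(t)$.
\end{theorem}

\begin{remark}
These statements contain Theorems 2.2--2.5 of \cite{GLL}, in the numbering of the arXiv
version. Indeed, let $0<\ee<\ee_0$. If $y\leq n^{1/2-\ee}$, then
$(y^+)^2/n\leq y^+/n^{1/2+\ee}$. Hence, for every $y$, the right side of \eqref{main} is
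at most
\[
c\,\frac{y^++\left(1+y\one_{\{y>n^{1/2-\ee}\}}+N(x)\right)^2}{n^{1/2+\ee}}.
\]
This is the error term of \cite{GLL}, with $\ee$ in place of $\ee/16$ in the denominator
and with a constant independent of $t$. The value $t=+\infty$ gives their estimate for
$\Prob_x(\tau_y>n)$.
\end{remark}

\begin{remark}
In the arXiv version of \cite{GLL}, claim 3 of Theorem \ref{thtau} is printed without a
leading constant. Such a constant is necessary. Consider a chain on
$\{x_0,x_1,-1,1\}$ which moves from $x_0$ to $x_1$, from $x_1$ to $-1$, and from $\pm1$
to a uniform point of $\{-1,1\}$. Let $f(x_0)=f(x_1)=0$ and $f(\pm1)=\pm1$. The
hypotheses hold with $N=0$, and $\tau_1=2$ under $\Prob_{x_0}$. So $V(x_0,1)=0$, while
$\Prob_{x_0}(\tau_1>1)=1$.
\end{remark}

\section{Martingale approximation}\label{sec-mart}

The hypotheses enter only through the following proposition, proved in the appendix. It
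says that two Poisson equations can be solved, one for the mean and one for the variance.

\begin{proposition}\label{prop-P}
There are $\rho\in(0,1)$ and measurable real functions $r,h$ on $\X$ such that
$\abs f+\abs r\leq cw$, $\abs h\leq cw^2$,
\begin{equation}\label{drift}
\bP^nw^p\leq c\,(1+\rho^nw^p),\qquad n\geq0,
\end{equation}
and, with $\xi_n=f(X_n)+r(X_n)-r(X_{n-1})$, for all $x\in\X$,
\begin{equation}\label{poisson}
\E_x\xi_1=0,\qquad\E_x\left(\xi_1^2+h(X_1)\right)=\sigma^2+h(x).
\end{equation}
\end{proposition}

Dividing $f$, $r$, $y$ by $\sigma$ and $h$ by $\sigma^2$, we assume in Sections
\ref{sec-mart}--\ref{sec-asy} that $\sigma=1$. The process
\[
M_n=\xi_1+\dots+\xi_n=S_n+r(X_n)-r(X_0)
\]
is a centred martingale for the filtration $\mathscr F_n=\sigma(X_0,\dots,X_n)$. All
error terms will be expressed through
\[
\Gamma_n=\Big(\sum_{k=0}^nw(X_k)^p\Big)^{1/p}.
\]
Since $w\geq1$, we have $\Gamma_n\geq\max_{k\leq n}w(X_k)$ and $\Gamma_n^p>n$.

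\begin{lemma}\label{lem-occ}
For any bounded stopping time $T$, we have $\E_x\Gamma_T^p\leq c\,(w(x)^p+\E_xT)$.
\end{lemma}

\begin{proof}
By \eqref{drift}, we can fix $m\geq1$ with $\bP^mw^p\leq c+w^p/2$. Let
$u_k=\E_x(w(X_k)^p;\,T\geq k)$, so that $u_k\leq cw(x)^p$ and
$\sum_ku_k=\E_x\Gamma_T^p<\infty$. By the Markov property,
\[
u_{k+m}\leq\E_x\left(\bP^mw^p(X_k);\,T\geq k\right)\leq c\,\Prob_x(T\geq k)+u_k/2.
\]
Summing over $k\geq0$ gives
$\E_x\Gamma_T^p\leq cm\,w(x)^p+c\,(1+\E_xT)+\frac12\E_x\Gamma_T^p$.
\end{proof}

\begin{lemma}[Approximate Wald identity]\label{lem-W}
For any $n\geq1$, any stopping time $T\leq n$ and any $\theta\in\R$,
\[
\abs{\E_x\,\e^{i\theta M_T-(n-T)\theta^2/2}-\e^{-n\theta^2/2}}
\leq c\left(\theta^2w(x)^2+\theta^2(\E_xT)^{2/p}+\abs\theta^p\E_xT\right).
\]
\end{lemma}

\begin{proof}
Let $\chi=1-\theta^2h/2$. Since $2<p<3$, for all real $v$,
\begin{align*}
\e^{iv}&=1+iv-v^2/2+O(\abs v^p),&\e^{iv}&=1+O(\abs v^{p-2}),\\
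\e^{-v^2/2}&=1-v^2/2+O(\abs v^p),&\e^{-v^2/2}&=1+O(\abs v^{p-2}).
\end{align*}
Moreover $\abs{\xi_1}^p+\abs{\xi_1}^{p-2}\abs{h(X_1)}\leq c\,(w(X_0)+w(X_1))^p$. Hence,
by \eqref{drift} and \eqref{poisson}, for every $x\in\X$,
\begin{align*}
\E_x\left(\e^{i\theta\xi_1}\chi(X_1)\right)
&=1-\frac{\theta^2}2\,(1+h(x))+O\left(\abs\theta^pw(x)^p\right)\\
&=\e^{-\theta^2/2}\chi(x)+O\left(\abs\theta^pw(x)^p\right).
\end{align*}
Thus the process $U_k=\e^{i\theta M_k-(n-k)\theta^2/2}\chi(X_k)$ satisfies
\[
\abs{\E_x(U_{k+1}-U_k\mid\mathscr F_k)}\leq c\abs\theta^pw(X_k)^p,\qquad0\leq k<n.
\]
Summing over $k<T$, we get $\abs{\E_xU_T-U_0}\leq c\abs\theta^p\E_x\Gamma_T^p$.
Replacing $\chi$ by $1$ in $U_T$ and $U_0$ costs at most
$c\theta^2\E_x\Gamma_T^2\leq c\theta^2(\E_x\Gamma_T^p)^{2/p}$. If $\abs\theta w(x)\leq1$,
then $\abs\theta^pw(x)^p\leq\theta^2w(x)^2$, and Lemma \ref{lem-occ} gives the claim.
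Otherwise the claim is trivial, as its left side is at most $2$.
\end{proof}

\section{Integrability of the overshoot}\label{sec-int}

From now on we write
\[
\tau=\tau_y,\qquad Y_n=y+S_n,\qquad z=y+r(x),\qquad Z_n=z+M_n=Y_n+r(X_n),
\]
and we set
\[
\Gamma=\Gamma_\tau,\qquad R=y^++w(x),\qquad D=y^++w(x)^2,\qquad\eta=\frac{p-2}{4p}.
\]
When $y\geq0$, the walk goes below zero by at most its last step. Therefore
\begin{equation}\label{over}
M_k\geq-y-c\,\Gamma_k\ \text{ for }k\leq\tau,\qquad\text{and}\qquad
\abs{Z_\tau}\leq c\,\Gamma\ \text{ on }\{\tau<\infty\}.
\end{equation}

\begin{proposition}\label{prop-int}
For all $(x,y)\in\X\times\R$ and $n\geq1$,
\begin{equation}\label{apriori}
\E_x(\tau\wedge n)\leq cR\sqrt n,\qquad
\E_x\Gamma\leq c\left(w(x)+(y^+)^{2/p}\right),\qquad
\E_x\Gamma^{1+p\eta}\leq cD.
\end{equation}
\end{proposition}

\begin{proof}
As $\tau$ and $\Gamma$ are non-decreasing in $y$, we may assume $y\geq0$. Fix $m\geq1$
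and set $T=\tau\wedge m$ and $K=y+\E_x\Gamma_T$. Note that $w(x)\leq K<\infty$. The
constants below do not depend on $m$.

\textit{Bound of $T$ in terms of $K$.} Let $u=\E_x(T\wedge n)\in[1,n]$. The variable
$M_{T\wedge n}$ is centred and, by \eqref{over}, at least $-y-c\Gamma_T$. So
$\E_x\abs{M_{T\wedge n}}\leq cK$. We apply Lemma \ref{lem-W} to $T\wedge n$ with
$\theta=n^{-1/2}$. Using $\e^v-1\geq v$ and $\abs{\e^{iv}-1}\leq\abs v$, we obtain
\[
\frac{\e^{-1/2}u}{2n}\leq\E_x\,\e^{-(n-T\wedge n)/(2n)}-\e^{-1/2}
\leq c\left(\frac K{\sqrt n}+\frac{w(x)^2}n+\frac{u^{2/p}}n+\frac u{n^{p/2}}\right).
\]
Here $un^{1-p/2}\leq u^{2-p/2}\leq u^{2/p}$. Since $2/p<1$, this term can be absorbed in
the left side, and $u\leq c\,(K\sqrt n+w(x)^2)$. If $w(x)\leq\sqrt n$, then
$w(x)^2\leq K\sqrt n$. If not, then $u\leq n\leq K\sqrt n$. In both cases
\begin{equation}\label{stepA}
\E_x(T\wedge n)\leq cK\sqrt n,\qquad n\geq1.
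\end{equation}

\textit{Bound of $K$.} Let $A=w(x)+K^{2/p}$, $\lambda\geq A$ and
$n=\lceil\lambda^p\rceil$. Since $\Gamma_n>\lambda$, the events $\{\Gamma_T>\lambda\}$
and $\{\Gamma_{T\wedge n}>\lambda\}$ coincide. By Markov's inequality, Lemma
\ref{lem-occ} and \eqref{stepA},
\[
\Prob_x(\Gamma_T>\lambda)\leq c\,\frac{w(x)^p+K\lambda^{p/2}}{\lambda^p}
\leq c\left(\frac A\lambda\right)^{p/2}.
\]
Integrating, we find that
\begin{equation}\label{stepB}
\E_x\Gamma_T^q\leq c_q\left(w(x)+K^{2/p}\right)^q,\qquad1\leq q<p/2.
\end{equation}
For $q=1$ this gives $K\leq y+c\,(w(x)+K^{2/p})$, and therefore $K\leq cR$.

We insert this bound in \eqref{stepA}, and in \eqref{stepB} with $q=1$ and with
$q=1+p\eta=(p+2)/4$, which is less than $p/2$. Letting $m\to+\infty$ proves
\eqref{apriori}.
\end{proof}

Since $n\one_{\{\tau>n\}}\leq\tau\wedge n$ and $\tau\leq\Gamma^p$, it follows that
\begin{equation}\label{tails}
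\Prob_x(\tau>n)\leq\frac{cR}{\sqrt n},\qquad
\E_x(\Gamma;\,\tau>n)\leq\frac{cD}{n^\eta}.
\end{equation}
In particular $\tau$ is a.s.\ finite, and claim 1 of Theorem \ref{thtau} is proved.

\section{Existence of the harmonic function}\label{sec-ex}

\begin{proof}[Proof of claims 1--3 of Theorem \ref{thV}]
For $n\geq1$, let $V_n(x,y)=\E_x(Y_n;\,\tau>n)$. By optional stopping,
\begin{equation}\label{Vn}
V_n(x,y)=z-\E_x(Z_\tau;\,\tau\leq n)-\E_x(r(X_n);\,\tau>n).
\end{equation}
For any $y$, we have $\abs{Z_\tau}\leq\abs y+c\Gamma$, and $\abs{r(X_n)}\leq c\Gamma$ on
$\{\tau>n\}$. As $\Gamma$ is integrable, $V_n(x,y)$ converges to
\begin{equation}\label{Vformula}
V(x,y)=z-\E_xZ_\tau.
\end{equation}
Each $V_n(x,\cdot)$ is non-negative and non-decreasing, hence so is $V(x,\cdot)$. For
$y\geq0$, \eqref{Vn} and \eqref{over} give $\abs{V_n(x,y)-y}\leq c\,\E_x\Gamma$. For
$y<0$, we have $0\leq V_n(x,y)\leq V_n(x,0)$. So, by \eqref{apriori}, the bound
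\eqref{Vbound} holds for every $V_n$ and for $V$. It allows us to pass to the limit, by
dominated convergence, in the identity
$V_{n+1}(x,y)=\E_x(V_n(X_1,Y_1);\,\tau>1)$. This proves that $V$ is harmonic.
\end{proof}

\section{Positivity of the harmonic function}\label{sec-pos}

By \eqref{Vbound} and by iteration of the harmonicity, there is $\gamma_0>0$ such that,
for all $(x,y)$ and $n\geq1$,
\begin{equation}\label{pos}
y>\gamma_0w(x)\ \Longrightarrow\ V(x,y)>0,\qquad\quad
V(x,y)=\E_x\left(V(X_n,Y_n);\,\tau>n\right).
\end{equation}

\begin{proof}[Proof of claim 4 of Theorem \ref{thV}]
Let $\gamma\geq\gamma_0$. If $(x,y)\in\D_\gamma$, then $V(x,y)>0$ by \eqref{pos}. If
$(x,y)\notin\D_\gamma$, then $V_n(x,y)\leq\gamma\,\E_x(\Gamma;\,\tau>n)$ for all $n$, so
$V(x,y)=0$ by \eqref{tails}.
\end{proof}

\begin{proof}[Proof of claim 3 of Theorem \ref{thtau}]
Suppose that $V(x,y)=0$. By \eqref{pos}, we have $R\leq cw(x)$, and $V(X_n,Y_n)=0$ a.s.\
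on $\{\tau>n\}$. The Cauchy--Schwarz inequality, \eqref{drift} and \eqref{tails} give
\begin{align*}
\E_x(w(X_m);\,\tau>m)&\leq c\left(1+\rho^{m/p}w(x)\right)\Prob_x(\tau>m)^{1/2}\\
&\leq c\left(m^{-1/4}+\rho^{m/p}\right)w(x).
\end{align*}
Fix $m$, independent of $(x,y)$, for which the last bound is at most $w(x)/2$. The killed
walk stays in $\{V=0\}$, so by the Markov property
$\E_x(w(X_{km});\,\tau>km)\leq2^{-k}w(x)$ for all $k\geq0$. As $w\geq1$, we get
$\Prob_x(\tau>n)\leq2^{-\lfloor n/m\rfloor}w(x)$.
\end{proof}

\section{Asymptotics for the exit time and the conditioned walk}\label{sec-asy}

We abbreviate $V=V(x,y)$ and recall that $V\leq cD$. For $s\in\R$, let
\[
G_n(s)=\Prob_x(Y_n>\abs s,\ \tau>n),\qquad
\psi_n(s)=\frac2{\sqrt{2\pi n}}\,\e^{-s^2/(2n)}.
\]
Both functions are even and integrable, and their Fourier transforms are
\[
\widehat G_n(\theta)=\frac2\theta\,\E_x(\sin\theta Y_n;\,\tau>n),\qquad
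\widehat\psi_n(\theta)=2\,\e^{-n\theta^2/2}.
\]

\subsection{The Fourier transform}

\begin{lemma}\label{lem-F}
For $x\in\X$, $y\geq0$, $n\geq1$ and $\theta\neq0$,
\[
\big\lvert\widehat G_n(\theta)-V\widehat\psi_n(\theta)\big\rvert
\leq cDn^{-\eta}(1+n\theta^2)+c\,y^2\abs\theta\,\e^{-n\theta^2/2}.
\]
\end{lemma}

\begin{proof}
Set $u=\abs\theta\sqrt n$ and $H=\abs\theta n^{-\eta}(1+u^2)$. For $T=\tau\wedge n$, by
\eqref{apriori}, the error in Lemma \ref{lem-W} is at most
\[
c\abs\theta\left(u\,w(x)^2n^{-1/2}+uR^{2/p}n^{1/p-1/2}+u^{p-1}R\,n^{1-p/2}\right)\leq cDH,
\]
because $\eta\leq\frac12-\frac1p\leq\frac p2-1$. We multiply Wald's identity by
$\e^{i\theta z}$ and take imaginary parts:
\begin{multline}\label{imag}
\E_x(\sin\theta Z_n;\,\tau>n)\\
=\e^{-n\theta^2/2}\sin\theta z
-\E_x\left(\e^{-(n-\tau)\theta^2/2}\sin\theta Z_\tau;\,\tau\leq n\right)+O(DH).
\end{multline}
On the left, replacing $Z_n$ by $Y_n$ costs at most
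$c\abs\theta\E_x(\Gamma;\,\tau>n)\leq cDH$. On the right,
\[
\sin\theta z=\theta z+O(\theta^2z^2)=\theta z+O(\theta^2y^2+DH).
\]
For the remaining term we claim that
\begin{equation}\label{path}
\abs{\one_{\{\tau\leq n\}}\e^{-(n-\tau)\theta^2/2}\sin\theta Z_\tau
-\e^{-n\theta^2/2}\,\theta Z_\tau}\leq cH\,\Gamma^{1+p\eta}.
\end{equation}
Recall that $\abs{Z_\tau}\leq c\Gamma$ and $1\leq\tau\leq\Gamma^p$. On $\{\tau>n\}$, the
left side of \eqref{path} is at most $c\abs\theta\Gamma\,(\tau/n)^\eta$, which is
enough. On $\{\tau\leq n\}$, \eqref{path} follows from
\begin{gather*}
\abs{\sin\theta Z_\tau-\theta Z_\tau}\leq2\abs{\theta Z_\tau}^{1+2\eta}
\leq c\abs\theta u^{2\eta}n^{-\eta}\,\Gamma^{1+2\eta},\\
0\leq\e^{-(n-\tau)\theta^2/2}-\e^{-n\theta^2/2}\leq\tau\theta^2\leq u^2(\tau/n)^\eta.
\end{gather*}
Since $\E_x\Gamma^{1+p\eta}\leq cD$, the relation \eqref{imag} becomes
\[
\E_x(\sin\theta Y_n;\,\tau>n)=\theta\,\e^{-n\theta^2/2}\,(z-\E_xZ_\tau)
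+O\left(DH+\theta^2y^2\e^{-n\theta^2/2}\right).
\]
We conclude by \eqref{Vformula}.
\end{proof}

\subsection{Proof of Theorem \ref{thR}}

Note that $\ee_0=\eta/8$. We shall prove that
\begin{equation}\label{goal}
\sup_{s\geq0}\abs{G_n(s)-V\psi_n(s)}\leq c\,\Delta_n,\qquad\text{where }
\Delta_n=\frac D{n^{1/2+\eta/8}}+\frac{(y^+)^2}n.
\end{equation}
This implies \eqref{main}, since the probability there equals $G_n(0)-G_n(t\sqrt n)$.
The conditional limit and claim 2 of Theorem \ref{thtau} follow at once.

The bound \eqref{goal} is trivial for $n=1$. Let $n\geq2$, and set
\[
\delta=n^{-\eta/4},\qquad b=b_n=\delta\sqrt n.
\]
We shall use that $\abs{\partial_s\psi_n}\leq c/n$ and
$\abs{\partial_n\psi_n}\leq c/n^{3/2}$, where $n$ is regarded as a real variable. In the
first two steps we assume that $y\geq0$.

\textit{Smoothing.} Fix a $C^\infty$ probability density $\varphi$ supported in $[-1,1]$
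and let $\varphi_b(s)=\varphi(s/b)/b$. The function $\widehat\varphi$ is bounded by $1$
and decays rapidly. By Fourier inversion and Lemma \ref{lem-F}, uniformly on $\R$,
\begin{align*}
\abs{(G_n-V\psi_n)*\varphi_b}
&\leq\frac{cD}{n^\eta}\int_\R\abs{\widehat\varphi(b\theta)}(1+n\theta^2)\dd\theta
+c\,y^2\int_\R\abs\theta\e^{-n\theta^2/2}\dd\theta\\
&\leq\frac{cD}{n^\eta\,\delta^3\sqrt n}+\frac{c\,y^2}n\leq c\,\Delta_n.
\end{align*}
As $G_n(s)$ is non-increasing in $\abs s$, we have $G_n(s)\geq G_n*\varphi_b(s+b)$ for
$s\geq0$, and $G_n(s)\leq G_n*\varphi_b(s-b)$ for $s\geq b$. Moreover
$\abs{\psi_n*\varphi_b(s\pm b)-\psi_n(s)}\leq c\delta/\sqrt n$. Hence
\begin{equation}\label{sandwich}
\begin{aligned}
G_n(s)&\geq V\psi_n(s)-c\,\Delta_n&&\text{for }s\geq0,\\
G_n(s)&\leq V\psi_n(s)+c\,\Delta_n&&\text{for }s\geq b_n.
\end{aligned}
\end{equation}
These two bounds hold trivially for $n=1$ as well.

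\textit{Upper bound for $0\leq s<b$.} Let $m=\lceil\delta n/2\rceil$ and $k=n-m$. Then
$m\leq2\delta n$, $k\geq n/3$ and $b_k\leq b$. By \eqref{tails}, a walk started at
$(x',y')$ with $y'\leq b$ survives $m$ steps with probability at most
$c\,(b+w(x'))/\sqrt m$. The Markov property at time $k$ and \eqref{tails} give
\begin{align*}
G_n(s)\leq\Prob_x(\tau>n)
&\leq G_k(b)+\frac c{\sqrt m}\Big(b\,\Prob_x(\tau>k)+\E_x(\Gamma;\,\tau>k)\Big)\\
&\leq G_k(b)+\frac{cD\,(\delta+n^{-\eta})}{\sqrt{\delta n}}\leq G_k(b)+c\,\Delta_n.
\end{align*}
By \eqref{sandwich} at time $k$, we have $G_k(b)\leq V\psi_k(b)+c\Delta_n$. Also
$\abs{\psi_k(b)-\psi_n(s)}\leq c\delta/\sqrt n$. This completes the proof of \eqref{goal}
for $y\geq0$.

\textit{The case $y<0$.} On $\{\tau>1\}$ we have $0<Y_1\leq cw(X_1)$. We condition on
the first step and apply \eqref{goal} at time $n-1$ to the starting point $(X_1,Y_1)$.
By the harmonicity of $V$ and \eqref{drift},
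\[
\abs{G_n(s)-V\psi_{n-1}(s)}\leq\frac{c\,\E_xw(X_1)^2}{n^{1/2+\eta/8}}\leq c\,\Delta_n.
\]
Since $\abs{\psi_{n-1}-\psi_n}\leq c/n^{3/2}$, we obtain \eqref{goal}. \qed

\section{Appendix: proof of Proposition \ref{prop-P}}

The estimates below are of the same kind as those of \cite{GLP14}, to which we owe the
idea of reaching the moments of $f$ through the operators $\bP_t$. We prove them in
full. By \ref{M2} and \ref{M4},
\begin{equation}\label{gap}
\abs{\bP^ng-\nu(g)}\leq c\,\kappa^n\norm g_\B\,w,\qquad g\in\B,\ n\geq0.
\end{equation}
Hypothesis \ref{M4} also gives $\abs f\leq cw$ and $\bP^nw^j\leq cw^j$ for $j=1,2$.

\subsection{Moments of $w$}

Write $\zeta=N(X_n)$. By \eqref{gap} and \ref{M4}, we have
$\E_x\zeta\leq c\,(1+\kappa^nw(x))$ and, for real $l\geq1$,
\[
\E_x(\zeta;\,\zeta>l)\leq c\min\left(l^{-1-\beta}+\kappa^nw(x),\ l^{1-\alpha}w(x)^\alpha\right).
\]
Now $\zeta^p\leq\zeta+(p-1)\int_1^\infty l^{p-2}\,\zeta\one_{\{\zeta>l\}}\dd l$. We split
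the integral at $L=w(x)\kappa^{-n/p}$. Since $p<\min(\alpha,2+\beta)$, we get
\begin{align*}
\E_x\zeta^p&\leq c\left(1+\kappa^nw(x)L^{p-1}+w(x)^\alpha L^{p-\alpha}\right)\\
&=c\left(1+\big(\kappa^{n/p}+\kappa^{n(\alpha-p)/p}\big)w(x)^p\right).
\end{align*}
This is \eqref{drift}.

\subsection{Means and covariances}

We may assume that $a\leq1$. Let either $g=f$ and $j=1$, or $g=f\,\bP^kf$ with $k\geq0$
and $j=2$. We show that there is a number $\ell(g)$ such that, with
$\rho_1=\kappa^{a/3}$ and $c$ independent of $k$,
\begin{equation}\label{mix}
\abs{\bP^ng-\ell(g)}\leq c\,\rho_1^n\,w^j,\qquad n\geq1.
\end{equation}
For $0<t\leq t_*/2$, let $f_t=(\e^{itf}-1)/(it)$. Then $\abs{f_t}\leq\abs f$ and
$\abs{f_t-f}\leq2t^a\abs f^{1+a}\leq ct^aw$. Let $g_t$ be obtained from $g$ by replacing
each $f$ with $f_t$, so that $\abs{g_t-g}\leq ct^aw^j$. For $v\in\B$,
\[
\bP(f_tv)=\frac{\bP_tv-\bP v}{it},\qquad\bP(f_t^2)=\frac{2\bP_t1-\bP_{2t}1-1}{t^2}.
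\]
Hence, by \ref{M3}, $\bP g_t\in\B$ and $\norm{\bP g_t}_\B\leq ct^{-2}$. Take
$t=t_n=t_*\kappa^{n/3}/2$. By \eqref{gap}, for all $m\geq n\geq1$,
\[
\abs{\bP^mg-\nu(\bP g_{t_n})}\leq c\left(t_n^a+\kappa^nt_n^{-2}\right)w^j
\leq c\,\rho_1^n\,w^j.
\]
So the numbers $\nu(\bP g_{t_n})$ form a Cauchy sequence, and their limit $\ell(g)$
satisfies \eqref{mix}.

\subsection{The two Poisson equations}

We have $\ell(f)=\mu=0$ by \ref{M5}. Therefore $r=\sum_{k\geq1}\bP^kf$ is well defined,
$\abs r\leq cw$ and $\bP(f+r)=r$. The last identity means that $\E_x\xi_1=0$.

Let $\ell_k=\ell(f\,\bP^kf)$. Since $\abs{f\,\bP^kf}\leq c\rho_1^kw^2$, we have
$\abs{\ell_k}\leq c\rho_1^k$. Together with \eqref{mix}, this gives
\[
\abs{\bP^n(f\,\bP^kf)-\ell_k}\leq c\min(\rho_1^n,\rho_1^k)\,w^2\leq c\,\rho_1^{(n+k)/2}w^2.
\]
Set $F=f^2+2fr$ and $\Sigma=\ell_0+2\sum_{k\geq1}\ell_k$. Summing over $k$, we get
$\abs{\bP^nF-\Sigma}\leq c\rho_1^{n/2}w^2$ for $n\geq1$. Thus
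\[
h=\sum_{n\geq1}(\bP^nF-\Sigma)-r^2
\]
satisfies $\abs h\leq cw^2$, and
\[
\E_x\xi_1^2=\bP\big((f+r)^2\big)(x)-r(x)^2=\bP F(x)+\bP(r^2)(x)-r(x)^2
=\Sigma+h(x)-\bP h(x).
\]
It follows that $\E_xM_n^2=n\Sigma+h(x)-\bP^nh(x)$. As $S_n-M_n$ is bounded in
$L^2(\Prob_x)$, we obtain $n^{-1}\Var_x(S_n)\to\Sigma$. So $\Sigma=\sigma^2$, and
\eqref{poisson} is proved. \qed

\end{document}
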